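\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{{\cal A}}
\newcommand{\E}{{\cal E}}
\newcommand{\T}[2]{T^{#1}{}_{#2}}
\newcommand{\Tt}[2]{\widetilde T^{#1}{}_{#2}}
\newcommand{\ta}[2]{\tau^{#1}{}_{#2}}
\newcommand{\te}[2]{\theta^{#1}{}_{#2}}
\newcommand{\Om}[2]{\Omega_{#1}{}^{#2}}
\newcommand{\ch}[2]{\chi^{#1}{}_{#2}}
\newcommand{\X}[2]{X^{#1}{}_{#2}}
\newcommand{\wT}{\widetilde T}
\newcommand{\bu}{\bullet}
\newcommand{\ep}{\epsilon}
\newcommand{\lp}{\overleftarrow{\partial}}
\newcommand{\head}[1]{\medskip\noindent{\sl #1}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf A SHORT CONSTRUCTION OF THE BICOVARIANT CALCULUS\\
ON TWISTED $ISO(N)$ AND $ISp(N)$}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The bicovariant calculus of Aschieri and Castellani on the twisted
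inhomogeneous orthogonal and symplectic groups is obtained from one
change of generators, $dT=T\theta$. The presentation by the $dT$ shows
that the forms are bicovariant, and the presentation by the $\theta$
shows that they are a free module of the classical rank. No limit,
projection or cocycle twist is needed.

The exterior algebra, the $q$-Lie algebra, the real forms, and the
calculi on the dilatation-free $q$-Poincar\'e group and on quantum
Minkowski space are deduced.
\end{abstract}

\section{Introduction}

We give a short proof of the main result of Aschieri and Castellani
\cite{AC}: the twisted groups $ISO_q(N)$ and $ISp_q(N)$ carry an explicit
bicovariant differential calculus, with one invariant form for each
classical direction and none for the dilatation. The parameters $q_{AB}$
are arbitrary nonzero complex numbers, subject only to the symmetries
that define these groups. The series $B_n,C_n,D_n$ are treated together.

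The proof in \cite{AC} starts from the calculus on $SO_{q,r}(N+2)$ or
$Sp_{q,r}(N+2)$, which has too many forms. Its functionals are expanded
near $r=1$, a smaller bimodule is extracted in the limit, and the
bicovariance conditions of Woronowicz \cite{Wor} are carried first
through the limit and then through a projection onto the inhomogeneous
group.

The shortest later route known to us is by twisting. Majid and Oeckl
\cite{MO} showed that a cocycle twist transports bicovariant calculi and
their exterior algebras; the relevance of this to the present
deformations is pointed out in \cite{CDV}. That route has three
ingredients: the classical calculus with its Maurer--Cartan basis, the
transport of the calculus along the twist, and the identification of the
algebra given by generators and relations with a twist of the classical
one. The argument below uses none of them. It is the elementary proof of
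the first ingredient alone, arranged so that it is valid for every $q$.

We adjoin to the group generators $T$ their differentials, with the
obvious commutation rules and the differentiated orthogonality relation.
The coproduct extends at once. The real issue is whether these relations
force unwanted dependences among the forms. It is settled by the
substitution $dT=T\theta$: by the one-line identity (\ref{key}), the
differentiated relation becomes linear in $\theta$ with {\sl constant}
coefficients, and can simply be solved.

Several of the tools are well known. Differential bialgebras generated by
$T$ and $dT$ go back to Maltsiniotis, Manin and Sudbery
\cite{Mal,Man,Sud}; for their relation to bicovariance see \cite{Brz}.
The closest work is that of Connes and Dubois-Violette \cite{CDV}, who
construct such differential Hopf algebras on the homogeneous twisted
groups with parameters of modulus one. Steps 2 and 3 of our proof adapt
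that idea. Commutation factors are used as in \cite{Sch}, the grading by
rows and columns as in \cite{AST}, and $T^{-1}dT$ is of course the
Maurer--Cartan form. What we add is the use of this substitution as a
complete proof of freeness, together with a block form of $dT$ that
handles the inhomogeneous groups and removes the dilatation.

Section 2 fixes the notation. Section 3 contains the main theorem and its
proof. The exterior algebra, the $q$-Lie algebra and the real forms are
derived in Section 4, and the quantum plane in Section 5. Standard
definitions are collected in the Appendix. No result of the papers quoted
above is used in the proofs.

\section{The twisted groups $ISO_q(N)$ and $ISp_q(N)$}

Capital indices run over the ordered set $\circ,1,\dots,N,\bu$ and lower
case indices over $1,\dots,N$. All sums are written explicitly. We put
$a'=N+1-a$, $\circ'=\bu$, $\bu'=\circ$. In the orthogonal case $\ep_A=1$
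for all $A$. In the symplectic case $N$ is even, $\ep_A=1$ for $A<A'$ and
$\ep_A=-1$ for $A>A'$. Thus $\ep\equiv\ep_A\ep_{A'}$ is $+1$ or $-1$
respectively. The parameters obey
\begin{equation}
q_{AA}=1,\qquad q_{BA}=q_{AB'}=q_{A'B}=q_{AB}^{-1}.\label{q}
\end{equation}
For any matrix $Y$ set $\widetilde Y^A{}_B=\ep_A\ep_B\,Y^{B'}{}_{A'}$.
The algebra $\A=ISO_q(N)$ or $ISp_q(N)$ is generated by the entries of
\begin{equation}
T=\begin{pmatrix}u&y_b&z\\0&\T ab&x^a\\0&0&v\end{pmatrix}\label{block}
\end{equation}
with the relations
\begin{equation}
\T AB\,\T CD=\frac{q_{AC}}{q_{BD}}\,\T CD\,\T AB,\qquad
\wT T=T\wT=1.\label{rel}
\end{equation}
These are the $RTT$ and metric relations of \cite[Section 3]{AC} at
$r=1$. The matrix $\wT$ has the same block form as $T$, and $uv=vu=I$.
The co-structures are
\begin{equation}
\Delta(\T AB)=\sum_C\T AC\otimes\T CB,\qquad
\varepsilon(T)=1,\qquad\kappa(T)=\wT .\label{co}
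\end{equation}
For a functional $\phi$ and $g\in\A$ we write
$\phi*g=(id\otimes\phi)\Delta(g)$.

\medskip
Let $P$ be the abelian group with generators $e_A$ and relations
$e_{A'}=-e_A$. By (\ref{q}), $q(e_A,e_B)=q_{AB}$ extends to a bicharacter
of $P$ with $q(\alpha,\alpha)=1$. Consider an algebra graded by a
{\bf degree} $k\geq0$ and a {\bf weight} in $P\times P$. We call it
{\bf $q$-commutative} if
\begin{equation}
[\xi,\eta]\equiv\xi\eta-\langle\xi,\eta\rangle\,\eta\xi=0,\qquad
\langle\xi,\eta\rangle\equiv(-1)^{kl}\,\frac{q(\alpha,\mu)}{q(\beta,\nu)},
\label{rule}
\end{equation}
for all $\xi,\eta$ of degrees $k,l$ and weights $(\alpha,\beta)$,
$(\mu,\nu)$.

\head{Remark 2.1:} The factor $\langle\xi,\eta\rangle$ is multiplicative
in each argument, so (\ref{rule}) holds as soon as it holds for
homogeneous generators. In particular $\A$ is $q$-commutative, with
$\T AB$ of degree $0$ and weight $(e_A,e_B)$. The relations (\ref{rel})
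are homogeneous, since $(\wT T)^A{}_B$ and $(T\wT)^A{}_B$ have weights
$(0,e_B-e_A)$ and $(e_A-e_B,0)$.

\head{Remark 2.2:} Let homogeneous generators $\omega^1,\dots,\omega^m$
of degree one be {\sl freely adjoined} to $\A$, that is, subject only to
(\ref{rule}). The result is a free left $\A$-module on the monomials
$\omega^{i_1}\cdots\omega^{i_k}$, $i_1<\dots<i_k$. Indeed, adjoining one
$\omega$ to a $q$-commutative algebra ${\cal B}$ means imposing
$\omega^2=0$ and $\omega g=\sigma(g)\omega$, where
$\sigma(g)=\langle\omega,g\rangle g$ is an automorphism of ${\cal B}$.
This gives ${\cal B}\oplus{\cal B}\omega$ with the associative product
$(g+h\omega)(g'+h'\omega)=gg'+(gh'+h\sigma(g'))\omega$.

\section{Bicovariant calculus on $ISO_q(N)$ and $ISp_q(N)$}

We call {\bf basic} the index pairs $(a,b)$ with $a'<b$ and the pairs
$(\bu,b)$. In the symplectic case $(a,a')$ and $(\bu,\circ)$ are also
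basic.

\head{Theorem 3.1:} There is a bicovariant calculus $(\Gamma,d)$ on $\A$,
unique up to isomorphism, in which the one-forms
\begin{equation}
\Om AB=-q_{AB}\sum_C\kappa(\T BC)\,d\T CA\label{defOm}
\end{equation}
have the following properties.

\noindent i) Those with $(A,B)$ basic are a basis of the left $\A$-module
$\Gamma$. The others are given by
\begin{equation}
\Om\circ B=\Om A\bu=0,\qquad
\Om{B'}{A'}=-\ep_A\ep_B\,q_{BA}\,\Om AB.\label{anti}
\end{equation}
ii) There are characters $f_A{}^B$ of $\A$ such that, for all $g\in\A$,
\begin{equation}
\Om AB\,g=(f_A{}^B*g)\,\Om AB,\qquad
f_A{}^B(\T RS)=\delta^R_S\,\frac{q_{BS}}{q_{AS}}.\label{bimod}
\end{equation}
iii) The left and right coactions are
\begin{equation}
\Delta_L(\Om AB)=I\otimes\Om AB,\qquad
\Delta_R(\Om AB)=\sum_{C,D}\Om CD\otimes\T CA\,\kappa(\T BD).\label{coact}
\end{equation}

\head{Proof:} Let $\tau$ be a matrix whose first column and last row are
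zero, and whose other entries $\ta AB$ are new generators of degree one
and weight $(e_A,e_B)$. Adjoin them freely to $\A$, and let $\E$ be the
quotient by the homogeneous relations
\begin{equation}
\rho\equiv\widetilde\tau\,T+\wT\,\tau=0.\label{rho}
\end{equation}
Let $\Gamma$ be the part of $\E$ of degree one.

\head{Step 1: the basis.} Make the substitution
\begin{equation}
\theta=\wT\tau,\qquad\tau=T\theta,\label{subst}
\end{equation}
where $\te AB$ has weight $(0,e_B-e_A)$. The two formulas are inverse to
each other and respect weights. By the block form (\ref{block}), they
also preserve the vanishing of the first column and last row. Hence, by
{\sl Remark 2.1}, freely adjoining the entries of $\tau$ is the same as
freely adjoining those of $\theta$. Since $q_{C'C}=1$, rule (\ref{rule})
gives
\begin{equation}
(\widetilde\tau T)^A{}_B=\sum_C\ep_A\ep_C\,\ta{C'}{A'}\T CB
=q_{AB}\sum_C\ep_A\ep_C\,\T CB\,\ta{C'}{A'}
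=\ep_A\ep_B\,q_{AB}\,\te{B'}{A'}.\label{key}
\end{equation}
So (\ref{rho}) reads $\te AB+\ep_A\ep_Bq_{AB}\te{B'}{A'}=0$. In terms of
$\Om AB=-q_{AB}\te BA$, the algebra $\E$ is therefore obtained by
adjoining the $\Om AB$ to $\A$ subject only to (\ref{rule}) and
(\ref{anti}).

The involution $(A,B)\mapsto(B',A')$ preserves the set of pairs with
$A\neq\circ$, $B\neq\bu$, and exchanges the cases $A'<B$ and $A'>B$. The
second relation (\ref{anti}) is the same for a pair and for its image,
and for $B=A'$ it reads $(1+\ep)\Om A{A'}=0$. Thus (\ref{anti})
eliminates the non-basic forms and imposes nothing on the basic ones. By
{\sl Remark 2.2}, the ordered monomials in the basic forms are a basis of
$\E$ over $\A$. This gives i).

Moreover $\Om AB$ has weight $(0,e_A-e_B)$, so $\Om ABg=\sigma(g)\Om AB$,
where $\sigma$ is the automorphism
$\T RS\mapsto(q_{BS}/q_{AS})\T RS$. Put
$f_A{}^B=\varepsilon\circ\sigma$. The algebra maps $\sigma$ and
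$g\mapsto f_A{}^B*g$ agree on $T$, which gives ii).

\head{Step 2: the differential.} Let ${\cal F}$ be the free associative
algebra on the nonzero entries of $T$ and $\tau$. Define a graded
derivation of ${\cal F}$ by $dT=\tau$, $d\tau=0$; then $d^2=0$. It maps
the ideal defining $\E$ into itself. Indeed $d$ preserves weights, so
\[
d[\xi,\eta]=[d\xi,\eta]+(-1)^k[\xi,d\eta]\qquad(k=\deg\xi).
\]
Further $d(\wT T)=\rho$, hence $d\rho=0$, and $d(T\wT)$ equals
$T\rho\wT$ modulo (\ref{rel}). So $d$ acts on $\E$. The forms of Step 1
are now those of (\ref{defOm}), and therefore $\Gamma$ is spanned by the
elements $g\,dh$.

\head{Step 3: the coactions.} Give $\E\otimes\E$ the usual graded product
and differential. Define an algebra map
$\Delta:{\cal F}\to\E\otimes\E$ by (\ref{co}) and
\begin{equation}
\Delta(\ta AB)=\sum_C\big(\ta AC\otimes\T CB+\T AC\otimes\ta CB\big).
\end{equation}
The right-hand side vanishes for $A=\bu$ or $B=\circ$, as it must, and it
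equals $d\Delta(\T AB)$. Hence $\Delta d=d\Delta$. A term of
$\Delta(\T AB)$ or $\Delta(\ta AB)$ with middle index $C$ commutes with a
term of $\Delta(\T RS)$ or $\Delta(\ta RS)$ with middle index $D$ up to
the sign given by the total degrees and the factor
\begin{equation}
\frac{q_{AR}}{q_{CD}}\cdot\frac{q_{CD}}{q_{BS}}=\frac{q_{AR}}{q_{BS}}.
\label{cancel}
\end{equation}
So $\Delta$ respects (\ref{rule}). It respects (\ref{rel}) because it
extends the coproduct of $\A$, and then also (\ref{rho}), because
$\rho=d(\wT T)$. Thus $\Delta$ is defined on $\E$, and
\[
\Delta(g\,dh)=\Delta(g)(id\otimes d)\Delta(h)
+\Delta(g)(d\otimes id)\Delta(h).
\]
The components of $\Delta|_\Gamma$ in $\A\otimes\Gamma$ and
$\Gamma\otimes\A$ are therefore the maps $\Delta_L$ and $\Delta_R$
required for bicovariance, see (\ref{bicov}). From
$\Delta(\Tt AB)=\sum_C\Tt CB\otimes\Tt AC$ we get
\begin{equation}
\Delta(\te BA)=I\otimes\te BA+\sum_{C,D}\te DC\otimes\Tt BD\,\T CA,
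\end{equation}
and this is iii), since $\Tt BD\T CA=q_{CD}q_{BA}\T CA\Tt BD$.

Finally, i) and ii) determine the bimodule, and (\ref{defOm}) determines
$dT=T\theta$. This proves uniqueness. \qed

Writing $V^a=\Om\bu a$, the equation $dT=T\theta$ gives
\begin{equation}
d\T ab=-\sum_cq_{cb}\,\T ac\,\Om bc,\qquad
dx^a=-\sum_cq_{c\bu}\,\T ac\,V^c,\qquad du=dv=0.\label{dT}
\end{equation}
For $ISO_q(N)$ the basis consists of $N(N-1)/2$ forms $\Om ab$ and $N$
forms $V^a$. Reduced to this basis by (\ref{anti}), the right coaction is
\begin{align}
\Delta_R(\Om ab)&=\sum_{c'<s}\Om cs\otimes
\big[\T ca\,\kappa(\T bs)-q_{sc}\T{s'}a\,\kappa(\T b{c'})\big],\\
\Delta_R(V^b)&=\sum_{c'<s}\Om cs\otimes
\big[x^c\kappa(\T bs)-q_{sc}\,x^{s'}\kappa(\T b{c'})\big]
+\sum_sV^s\otimes v\,\kappa(\T bs).
\end{align}
These formulas and (\ref{bimod}) describe exactly the bimodule of
\cite[Theorem 7.2]{AC} and the differential defined after it.

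\head{Note 3.1:} The proof applies verbatim in two other situations. If
$\tau$ is given the block form (\ref{block}), one obtains the calculus
with the additional dilatation form $\Om\bu\bu$. If no entry of $T$ or
$\tau$ is set to zero, one obtains the calculus on the homogeneous groups
found in \cite[Section 6]{AC}.

\head{Note 3.2:} Relations (\ref{rel}) express $y_b$, and in the
orthogonal case also $z$, through $\T ab,x^a,u,v$. In the symplectic case
$z$ is kept as a generator, and $\Om\bu\circ$ is the corresponding form.
By (\ref{bimod}), (\ref{coact}) and (\ref{dT}), omitting this form gives
a bicovariant calculus on the Hopf subalgebra generated by
$\T ab,x^a,u,v$.

\section{Exterior algebra, $q$-Lie algebra and real forms}

We number the basic pairs by $i,j,k$ and write $\Omega^i$, $f^i$
accordingly. For $i=(A,B)$ and $j=(C,D)$ put
\begin{equation}
\lambda_{ij}=q_{AD}\,q_{DB}\,q_{BC}\,q_{CA},\qquad\mbox{so that}\quad
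\lambda_{ij}\lambda_{ji}=\lambda_{ii}=1.
\end{equation}
The {\bf exterior product} has in fact already been constructed.

\head{Theorem 4.1:} $\E$ is the exterior algebra of $\Gamma$ in the sense
of Woronowicz. Both coactions extend to algebra maps on $\E$ that commute
with $d$, and
\begin{equation}
\Omega^i\wedge\Omega^j=-\lambda_{ij}\,\Omega^j\wedge\Omega^i,\qquad
d\Om AB=\sum_Cq_{AB}q_{BC}q_{CA}\;\Om CB\wedge\Om AC.\label{CM}
\end{equation}

\head{Proof:} By (\ref{bimod}) and (\ref{coact}),
$(id\otimes f^i)\Delta_R(\Omega^j)=\lambda_{ij}\Omega^j$. The braid
operator (\ref{braid}) is therefore
$\Lambda(\Omega^i\otimes\Omega^j)=\lambda_{ij}\Omega^j\otimes\Omega^i$.
Since $\Lambda^2=1$, it defines an action of the symmetric group on
$\Gamma^{\otimes n}$. The antisymmetrizer vanishes on the images of the
operators $1+\Lambda_{m,m+1}$, and modulo these images it is
multiplication by $n!$. Its kernel is thus their sum. So the exterior
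algebra is the tensor algebra modulo the first relation (\ref{CM}). This
relation is (\ref{rule}) for the $\Omega^i$, and by Step 1 the quotient
is $\E$.

The extended coactions are the components of $\Delta$ in $\A\otimes\E$
and $\E\otimes\A$. Finally (\ref{rho}) gives
$d\theta=\widetilde\tau\tau=(\widetilde\tau T)(\wT\tau)=-\theta\theta$,
which is the Cartan--Maurer equation in (\ref{CM}). \qed

We turn to the {\bf tangent vectors}. Below, $\ch AB$ is defined for
$A\neq\circ$, $B\neq\bu$, and $E_{RS}$ denotes the matrix unit in row $R$
and column $S$.

\head{Theorem 4.2:} There are unique functionals $\ch AB$ such that
\begin{equation}
dg=\frac12\sum_{A,B}(\ch AB*g)\,\Om AB,\qquad
\ch{B'}{A'}=-\ep_A\ep_B\,q_{AB}\,\ch AB.\label{dchi}
\end{equation}
They satisfy
\begin{gather}
\ch AB(gh)=\ch AB(g)\,f_A{}^B(h)+\varepsilon(g)\,\ch AB(h),\label{cochi}\\
\ch AB(T)=\X AB\equiv\ep_A\ep_B\,E_{A'B'}-q_{BA}\,E_{BA},\label{X}
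\end{gather}
and close on the $q$-Lie algebra
\begin{align}
&\ch AB\,\ch CD-q_{AC}q_{CB}q_{BD}q_{DA}\;\ch CD\,\ch AB\nonumber\\
&\qquad=\delta_{BC}\,\ch AD-\delta_{AD}\,q_{CB}q_{BD}q_{DC}\,\ch CB
\label{Lie}\\
&\qquad\quad+\delta_{AC'}\,\ep_C\ep_D\,q_{CB}q_{BD}\,\ch{D'}B
+\delta_{BD'}\,\ep_A\ep_B\,q_{AC}q_{DC}\,\ch C{A'},\nonumber
\end{align}
whose structure constants are those of the Cartan--Maurer equations.

\head{Proof:} Write $dg=\sum_iD_i(g)\Omega^i$ and
$\chi_i=\varepsilon\circ D_i$. Left covariance says that
$\Delta D_i=(id\otimes D_i)\Delta$, and applying $id\otimes\varepsilon$
gives $D_i(g)=\chi_i*g$. In (\ref{dchi}) the pairs $(A,B)$ and $(B',A')$
contribute equally. So (\ref{dchi}) holds exactly when, for basic
$i=(A,B)$, we take $\ch AB=\chi_i$ if $B\neq A'$ and $\ch AB=2\chi_i$ if
$B=A'$. The Leibniz rule and (\ref{bimod}) give (\ref{cochi}). From
$dT=T\theta$ we have $\theta=\sum_i\chi_i(T)\Omega^i$, and (\ref{X}) is
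read off from $\te BA=-q_{BA}\Om AB$ and
$\te{A'}{B'}=\ep_A\ep_B\Om AB$.

Write $d\Omega^k=-\sum_{i<j}{\bf C}_{ij}{}^k\,\Omega^i\wedge\Omega^j$.
Applying $\varepsilon$ to the coefficient of $\Omega^i\wedge\Omega^j$ in
$d^2g=0$ yields
\begin{equation}
\chi_i\chi_j-\lambda_{ji}\,\chi_j\chi_i=\sum_k{\bf C}_{ij}{}^k\chi_k .
\end{equation}
Hence both sides of (\ref{Lie}) are combinations of the $\chi_k$. The
matrices $\chi_k(T)$ are nonzero and have disjoint supports, so it is
enough to verify (\ref{Lie}) for the matrices (\ref{X}). We have
\begin{align*}
\X AB\,\X CD={}&\delta_{BC}\,\ep_A\ep_D\,E_{A'D'}
+\delta_{AD}\,q_{BD}q_{DC}\,E_{BC}\\
&-\delta_{AC'}\,\ep_C\ep_D\,q_{CB}\,E_{BD'}
-\delta_{BD'}\,\ep_A\ep_B\,q_{DC}\,E_{A'C}.
\end{align*}
Subtract $q_{AC}q_{CB}q_{BD}q_{DA}$ times the same expression with
$(A,B)$ and $(C,D)$ exchanged. The two terms carrying a given Kronecker
symbol add up to the corresponding term of (\ref{Lie}). \qed

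For the {\bf real forms}, let $A\mapsto\hat A$ be either the identity or,
for $ISO_q(2n)$, the exchange of $n$ and $n+1$. Assume
$\overline{q_{AB}}=q_{\hat B\hat A}$ and set
$(\T AB)^*=\T{\hat A}{\hat B}$. These are the two conjugations of
\cite{AC}. The first gives $ISO_q(n,n)$, $ISO_q(n,n+1)$ and the real
symplectic group, and the second gives $ISO_q(n+1,n-1)$. On functionals
we put $\phi^*(g)=\overline{\phi(\kappa(g)^*)}$.

\head{Theorem 4.3:} The conjugation extends uniquely to an antilinear
involution of $\E$ that commutes with $d$ and obeys
$(\xi\eta)^*=(-1)^{kl}\eta^*\xi^*$ in degrees $k,l$. It is compatible
with both coactions, and
\begin{equation}
(\Om AB)^*=\overline{q_{AB}}\;\Om{\hat A}{\hat B},\qquad
(\ch AB)^*=-q_{\hat A\hat B}\,\ch{\hat A}{\hat B}.\label{star}
\end{equation}

\head{Proof:} We must put $(\ta AB)^*=\ta{\hat A}{\hat B}$. This defines
an involution of ${\cal F}$ commuting with $d$. It preserves the
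relations (\ref{rule}), because
$\overline{\langle\xi,\eta\rangle}=\langle\eta^*,\xi^*\rangle$. It sends
$(\wT T)^A{}_B$ to $\ep_A\ep_B(\wT T)^{\hat B'}{}_{\hat A'}$, and
likewise for $T\wT$. So it preserves (\ref{rel}), and hence (\ref{rho}).
Compatibility with the coactions holds on the generators $T,\tau$, and
therefore everywhere. Reordering as in (\ref{key}) gives
$(\te AB)^*=\overline{q_{AB}}\,\te{\hat A}{\hat B}$, which is the first
formula (\ref{star}).

For the second, write $\Delta(g)=\sum g_1\otimes g_2$ and
\[
\pi(g)=\sum\kappa(g_1)\,dg_2=\frac12\sum_{A,B}\ch AB(g)\,\Om AB .
\]
Using $\kappa(\kappa(g)^*)=g^*$ and differentiating
$\sum\kappa(g_1)g_2=\varepsilon(g)I$, we find
$\pi(\kappa(g)^*)=\sum g_2^*\,(d\kappa(g_1))^*=-\pi(g)^*$. Comparing
coefficients gives
$\ch{\hat A}{\hat B}(\kappa(g)^*)=-\overline{q_{AB}\,\ch AB(g)}$, as
required. \qed

\head{Note 4.1:} The formula for $\chi^*$ agrees with \cite{AC}. The
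formula for $\Omega^*$ is printed there with $-q_{BA}$ in place of
$\overline{q_{AB}}$. The factor in (\ref{star}) is the one forced by
$(dg)^*=d(g^*)$.

\head{Corollary 4.4:} If $q_{a\bu}=1$ for all $a$, the whole calculus
descends, with the same basis and the same formulas, to the
dilatation-free group defined by $u=v=I$.

\head{Proof:} Now $v$ is central in $\E$. It is group-like, $dv=0$, and
$v^*=v$ for either conjugation. So all the operations pass to the
quotient by $v-I$, as do the functionals, since $f^i(v)=1$ and
$\chi_i(v)=0$. As $\E$ is free over $\A$, the quotient is free over
$\A/(v-I)$ on the same monomials. \qed

For $N=4$ and the second conjugation, one real parameter $q_{12}$ is
left. We obtain the ten-dimensional bicovariant $*$-calculus on the
dilatation-free {\bf $q$-Poincar\'e group} $ISO_q(3,1)$.

\section{The quantum plane and quantum Minkowski space}

The quantum plane is the subalgebra ${\cal X}\subset\A$ generated by the
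$x^a$.

\head{Theorem 5.1:} The coordinates and their differentials satisfy
\begin{equation}
x^ax^b=q_{ab}\,x^bx^a,\quad dx^a\,x^b=q_{ab}\,x^b\,dx^a,\quad
dx^a\wedge dx^b=-q_{ab}\,dx^b\wedge dx^a.\label{plane}
\end{equation}
For $g\in{\cal X}$ one has $\ch bc*g=0$ and
\begin{equation}
dg=\sum_c(\ch\bu c*g)\,V^c=\sum_sdx^s\,\partial_s(g)
=\sum_s\lp_s(g)\,dx^s,
\end{equation}
with unique elements $\partial_s(g),\lp_s(g)\in{\cal X}$. The partial
derivatives obey
\begin{align}
\partial_s(x^ag)&=\delta^a_s\,g+q_{as}\,x^a\partial_s(g),&
\partial_b\partial_c&=q_{bc}\,\partial_c\partial_b,\label{par}\\
\lp_s(gx^a)&=\delta^a_s\,g+q_{sa}\,\lp_s(g)\,x^a,&
\lp_b\lp_c&=q_{cb}\,\lp_c\lp_b.\label{lpar}
\end{align}
The calculus is covariant under $x^a\mapsto\sum_b\T ab\otimes x^b$. In
the dilatation-free case it is covariant under the whole inhomogeneous
group.

\head{Proof:} Relations (\ref{plane}) are instances of (\ref{rule}). With
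the Leibniz rule they show that $dg$ is a left, and also a right,
${\cal X}$-combination of the $dx^s$. By (\ref{dT}) it involves only the
$V^c$, so $\ch bc*g=0$. The $V^c$ are independent over $\A$ on either
side, the block $(\T ac)$ has the inverse $(\Tt ac)$, and
\[
dx^a=-\sum_cq_{c\bu}\,\T ac\,V^c=-\sum_cV^c\,\T ac .
\]
So the $dx^a$ are also independent on either side, and the partial
derivatives are unique. Expanding $d(x^ag)$ and $d(gx^a)$ gives the first
formulas in (\ref{par}) and (\ref{lpar}). Applying the first of them
twice, we see that $K=\partial_b\partial_c-q_{bc}\partial_c\partial_b$
satisfies $K(x^ag)=q_{ab}q_{ac}\,x^aK(g)$. Since $K(I)=0$, we get $K=0$.
The argument for $\lp$ is the mirror image.

Finally, the left coaction on $\E$ commutes with $d$ and gives
\[
\Delta_L(x^a)=\sum_b\T ab\otimes x^b+x^a\otimes v,\qquad
\Delta_L(dx^a)=\sum_b\T ab\otimes dx^b .
\]
For $v=I$ it restricts to the forms on the plane. In general, compose its
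first factor with the Hopf algebra map that replaces $T$ by its block
diagonal part. This removes the term $x^a\otimes v$ and gives the
homogeneous coaction. \qed

For $N=4$ and the second conjugation, {\sl Theorems 4.3} and {\sl 5.1}
give the covariant $*$-calculus on quantum Minkowski space.

\appendix
\section{Hopf structure and bicovariance axioms}

For completeness we check the standard fact that (\ref{co}) makes $\A$ a
Hopf algebra. The three maps preserve the block form, and $\varepsilon$
clearly respects (\ref{rel}). The coproduct respects the commutation
relations by (\ref{cancel}), and the metric relations because
\begin{align*}
\Delta\big((\wT T)^A{}_B\big)&=\sum_{C,D}(\wT T)^C{}_D\otimes\Tt AC\T DB,\\
\Delta\big((T\wT)^A{}_B\big)&=\sum_{C,D}\T AC\Tt DB\otimes(T\wT)^C{}_D .
\end{align*}
The antimultiplicative map $\kappa$ changes the weight $(\alpha,\beta)$
into $(-\beta,-\alpha)$. This inverts the factor in (\ref{rule}), so
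$\kappa$ respects the commutation relations. It sends $(\wT T)^A{}_B$ to
$q_{AB}(T\wT)^A{}_B$, and $(T\wT)^A{}_B$ to $q_{BA}(\wT T)^A{}_B$. The
Hopf axioms are immediate on the generators, and $\kappa^2=id$.

\medskip
The following definitions are those of \cite{Wor}. A first order calculus
on $\A$ is a bimodule $\Gamma$ with a derivation $d:\A\to\Gamma$ such
that the elements $g\,dh$ span $\Gamma$. It is bicovariant if there are
linear maps $\Delta_L:\Gamma\to\A\otimes\Gamma$ and
$\Delta_R:\Gamma\to\Gamma\otimes\A$ with
\begin{equation}
\Delta_L(g\,dh)=\Delta(g)(id\otimes d)\Delta(h),\qquad
\Delta_R(g\,dh)=\Delta(g)(d\otimes id)\Delta(h).\label{bicov}
\end{equation}
Evaluation on $g\,dh$ shows that these maps are commuting coactions,
compatible with left and right multiplication. Thus $\Gamma$ is a
bicovariant bimodule.

If $\Gamma$ has a left invariant basis with
$\Omega^ig=(f^i*g)\Omega^i$, its braid operator is the bimodule map on
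$\Gamma\otimes_\A\Gamma$ given by
\begin{equation}
\Lambda(\Omega^i\otimes\Omega^j)=
\big[(id\otimes f^i)\Delta_R(\Omega^j)\big]\otimes\Omega^i.\label{braid}
\end{equation}
The exterior algebra is the quotient of the tensor algebra of $\Gamma$
over $\A$ by the kernels of the antisymmetrizers built from $\Lambda$.

\begin{thebibliography}{99}

\bibitem{AC} P. Aschieri and L. Castellani, {\sl Bicovariant calculus on
twisted $ISO(N)$, quantum Poincar\'e group and quantum Minkowski space},
Int. J. Mod. Phys. A {\bf 11} (1996) 4513, q-alg/9601006.

\bibitem{Wor} S. L. Woronowicz, {\sl Differential calculus on compact
matrix pseudogroups (quantum groups)}, Commun. Math. Phys. {\bf 122}
(1989) 125.

\bibitem{MO} S. Majid and R. Oeckl, {\sl Twisting of quantum
differentials and the Planck scale Hopf algebra}, Commun. Math. Phys.
{\bf 205} (1999) 617, math/9811054.

\bibitem{CDV} A. Connes and M. Dubois-Violette, {\sl Noncommutative
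finite-dimensional manifolds. I. Spherical manifolds and related
examples}, Commun. Math. Phys. {\bf 230} (2002) 539, math/0107070.

\bibitem{Mal} G. Maltsiniotis, {\sl Le langage des espaces et des groupes
quantiques}, Commun. Math. Phys. {\bf 151} (1993) 275.

\bibitem{Man} Yu. I. Manin, {\sl Notes on quantum groups and quantum de
Rham complexes}, Theor. Math. Phys. {\bf 92} (1992) 997.

\bibitem{Sud} A. Sudbery, {\sl The algebra of differential forms on a
full matric bialgebra}, Math. Proc. Cambridge Philos. Soc. {\bf 114}
(1993) 111.

\bibitem{Brz} T. Brzezi\'nski, {\sl Remarks on bicovariant differential
calculi and exterior Hopf algebras}, Lett. Math. Phys. {\bf 27} (1993)
287.

\bibitem{Sch} M. Scheunert, {\sl Generalized Lie algebras}, J. Math.
Phys. {\bf 20} (1979) 712.

\bibitem{AST} M. Artin, W. Schelter and J. Tate, {\sl Quantum
deformations of $GL_n$}, Commun. Pure Appl. Math. {\bf 44} (1991) 879.

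\end{thebibliography}

\end{document}
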